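\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage{times}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\cN{\mathcal N}
\def\p{\partial}
\def\ve{\varepsilon}
\def\ls{\lesssim}
\newcommand{\w}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{An elementary proof of global existence and scattering for a class of quasilinear wave systems on $\mathbb{R}^2\times\mathbb{T}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou, Tao and Yin proved small data global existence and scattering for quasilinear wave systems on $\R^2\times\T$ whose quadratic part is of $Q_0$ type and whose cubic part consists of wave map terms and partial null forms. We give a short, self-contained proof of their theorem, with the same decay and scattering rates. It has three steps: one weighted energy inequality, a comparison with an explicit supersolution of the 2D wave equation, and an integration along rays which recovers the scaling vector field. It needs no Fourier expansion in the periodic variable, no dispersive estimate for the Klein--Gordon equation, and no cubic normal form.

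\medskip\noindent
\textbf{Keywords.} Global existence, scattering, quasilinear wave system, product space, supersolution, ghost weight

\medskip\noindent
\textbf{2020 Mathematics Subject Classification.} 35L05, 35L15, 35L70
\end{abstract}

\tableofcontents

\section{Background and main results}

This paper concerns the following Cauchy problem for $u=(u^1,\dots,u^m)$ on $[0,\infty)\times\R^2\times\T$, where $\T=\R/2\pi\mathbb Z$:
\begin{equation}\label{QWE}
\left\{
\begin{aligned}
&\Box u^i=F^i:=\sum_{|a|+|b|\le1}C^{ab}_{ijk}Q_0(\p^au^j,\p^bu^k)+C_{ijkl}Q_0(u^j,u^k)u^l
+Q_{ijkl}^{\alpha\beta\gamma\delta}\p^2_{\alpha\beta}u^j\p_\gamma u^k\p_\delta u^l,\\
&(u,\p_tu)(0,x,y)=(u_{(0)},u_{(1)})(x,y).
\end{aligned}
\right.
\end{equation}
Here $\p=(\p_0,\p_1,\p_2,\p_3)=(\p_t,\p_{x_1},\p_{x_2},\p_y)$, $\Box=\p_t^2-\Delta_x-\p_y^2$ and $Q_0(f,g)=\p_tf\p_tg-\sum_{j=1}^3\p_jf\p_jg$. The coefficients are real constants. Repeated indices $j,k,l$ are summed over $1,\dots,m$, and repeated Greek indices over $0,\dots,3$.

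Write the quadratic terms that contain second derivatives as $Q_{ijk}^{\alpha\beta\gamma}\p^2_{\alpha\beta}u^j\p_\gamma u^k$. We assume the symmetry conditions
\begin{equation}\label{sym}
Q_{ijk}^{\alpha\beta\gamma}=Q_{ijk}^{\beta\alpha\gamma}=Q_{jik}^{\alpha\beta\gamma},\qquad
Q_{ijkl}^{\alpha\beta\gamma\delta}=Q_{ijkl}^{\beta\alpha\gamma\delta}=Q_{jikl}^{\alpha\beta\gamma\delta},
\end{equation}
and, for all $i,j,k,l$, the partial null condition
\begin{equation}\label{null}
Q_{ijkl}^{\alpha\beta\gamma\delta}\xi_\alpha\xi_\beta\xi_\gamma\xi_\delta=0
\quad\text{on}\quad \mathcal C:=\{\xi\in\R^4:\ \xi_0^2=\xi_1^2+\xi_2^2,\ \xi_3=0\}.
\end{equation}
The form of $Q_0$ shows that $Q_{ijk}^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma$ vanishes on $\mathcal C$ as well. This class was introduced in \cite{HTY1}. Its models are the potential flow of Chaplygin gases, the relativistic membrane equation and wave maps.

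For an integer $N\ge14$, the size of the data is measured by
\begin{equation}\label{data}
\ve:=\sum_{i+j\le2N+1}\|\w{x}^{4+i+j}\nabla_x^i\p_y^ju_{(0)}\|_{L^2(\R^2\times\T)}
+\sum_{i+j\le2N}\|\w{x}^{4+i+j}\nabla_x^i\p_y^ju_{(1)}\|_{L^2(\R^2\times\T)}.
\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{sym} and \eqref{null}. There are $\ve_0,C>0$ such that, if $\ve\le\ve_0$, then \eqref{QWE} has a global solution $u\in\bigcap_{j=0}^{2N+1}C^j([0,\infty),H^{2N+1-j}(\R^2\times\T))$, and
\begin{equation}\label{thm:decay}
\begin{gathered}
|u|\le C\ve\w{t+|x|}^{-1/2}\w{t-|x|}^{-0.4},\qquad
|\p u|\le C\ve\w{t+|x|}^{-1/2}\w{t-|x|}^{-1/2},\\
|\p_yu|\le C\ve\w{t+|x|}^{-1}.
\end{gathered}
\end{equation}
Moreover, there is a solution $u^\infty$ of $\Box u^\infty=0$ with data in $\dot H^1(\R^2\times\T)\times L^2(\R^2\times\T)$ such that
\begin{equation}\label{thm:scat}
\|\p(u-u^\infty)(t)\|_{L^2(\R^2\times\T)}\le C\ve^2(1+t)^{-1/2}.
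\end{equation}
\end{theorem}

\begin{remark}
For $N\ge17$ this is the theorem of Hou, Tao and Yin \cite[Theorem 1.1]{HTY1}. Our contribution is the proof. It also gives the bound $|\p_yu|\le C\ve\w{t+|x|}^{-3/2}\w{t-|x|}^{1/2}$, which is stronger near the light cone.
\end{remark}

\begin{remark}
We take for granted only the classical local theory (recalled in Section \ref{sec:BA}), the Sobolev embedding, and the formula for the fundamental solution of the 2D wave equation. The other works cited below are cited for attribution, and none of their results is assumed.
\end{remark}

On $\R^2$, small data global existence for quasilinear equations with null conditions is due to Alinhac \cite{Alinhac}, and Wong \cite{Wong} proved decay for wave maps with compactly supported data. A periodic direction couples the wave equation to infinitely many Klein--Gordon equations. For $\R^3\times\T$ see Huneau and Stingo \cite{HS} and Huneau, Stingo and Wyatt \cite{HSW}. For finite wave--Klein--Gordon systems on $\R^2$ see Dong \cite{Dong} and Dong, Ma and Yuan \cite{DMY}.

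The closest work is \cite{HTY1} itself. There the nonlinearity is split into interactions of zero and non-zero modes in $y$, and a quadratic change of unknown is followed by a cubic one that depends on this splitting. Five bootstrap assumptions are then closed by means of the ghost weight, Hardy inequalities, an auxiliary energy of Klainerman--Sideris type \cite{KS}, Kubo's weighted estimates \cite{Kubo}, and Klein--Gordon estimates of Georgiev's type \cite{Georgiev} applied mode by mode. The sequel \cite{HTY2} treats the null forms $Q_{\alpha\beta}$ with similar tools.

From \cite{HTY1} we keep the quadratic change of unknown $u\mapsto V$, see \eqref{V}, and the idea of using a weighted $L^\infty$ estimate at two levels of regularity. Our bootstrap assumption is purely pointwise, and the nonlinearity is never split into modes. The proof rests on three points.

\medskip\noindent
{\bf $\bullet$ A crude energy estimate is enough.} We make one $L^2$ estimate for $Z^au$, where $Z$ denotes translations, boosts and the rotation, and we let it grow like $t^{0.1}$. The multiplier is a variant of Alinhac's ghost weight \cite{Alinhac} with powers of $\w{t-|x|}$; compare \cite{LR,Dong}. We need no bounded energy at lower order, even for scattering.

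\medskip\noindent
{\bf $\bullet$ The term $uQ_0(u,u)$ can be absorbed.} It behaves like $\ve^2t^{-2}u$, a small potential of critical decay. An estimate for the mean in $y$ that loses no power of $t$ absorbs such a term, so no cubic normal form is required. Comparison through the positive fundamental solution goes back to John \cite{John} and Glassey \cite{Glassey}, and estimates of this kind are known \cite{Kubo}. We derive the one we need from an explicit supersolution (Lemma \ref{lem:comp}).

\medskip\noindent
{\bf $\bullet$ The scaling field can be recovered afterwards.} The field $S=t\p_t+x\cdot\nabla_x$ cannot be commuted with $\Box$. However, over each ray through the origin of $\R^{1+2}$, $\Box$ is a wave operator in one space dimension up to boosts and rotations. Integrating it bounds $SV$ and gives the sharp decay of all first derivatives at once (Lemma \ref{lem:ray}). This is Klainerman's method for the Klein--Gordon equation \cite{Kl85}; see also \cite{LM}, and \cite{HS} for a periodic direction. The point here is that it needs only a weak decay of $Z^{\le2}V$, which the previous step supplies.

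\medskip
The whole argument is the chain
\begin{align*}
|\p Z^{\le23}u|\ls\ve\w{t+|x|}^{-0.4}
&\ \Longrightarrow\ |Z^{\le19}u|\ls\ve\w{t+|x|}^{-1/2}\w{t-|x|}^{0.2}\\
&\ \Longrightarrow\ |\p Z^{\le17}u|\ls\ve\w{t+|x|}^{-1/2}\w{t-|x|}^{-1/2}\\
&\ \Longrightarrow\ |Z^{\le13}u|\ls\ve\w{t+|x|}^{-1/2}\w{t-|x|}^{-0.4}.
\end{align*}
The first and third implications are the same lemma.

\medskip\noindent\textbf{Notations:}
\begin{itemize}
\item $r=|x|$, $\w{x}=(1+|x|^2)^{1/2}$, $\Box_{t,x}=\p_t^2-\Delta_x$, and $\|\cdot\|$ is the norm of $L^2(\R^2\times\T)$.
\item $\tau_\pm=1+|t\pm r|$, $\mu=1+\max\{r-t,0\}$, $\nu=1+\max\{t-r,0\}$, $D=(\tau_+\tau_-)^{-1/2}$ and $\theta=\tau_-/\tau_+$. We use the following relations without comment:
\[
\tau_-=\mu\nu,\qquad \tau_+^{-1}\le D\le\tau_-^{-1},\qquad D^2\le\theta\le1,\qquad \theta D\le\tau_+^{-1},\qquad\theta D^2=\tau_+^{-2}.
\]
\item $L_i=t\p_i+x_i\p_t$ for $i=1,2$, $\Omega=x_1\p_2-x_2\p_1$, and $Z\in\{\p_0,\p_1,\p_2,\p_3,L_1,L_2,\Omega\}$. These fields commute with $\Box$, and $[Z,\p_\alpha]$ is a constant combination of the $\p_\beta$.
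\item $Z^a$ is a product of $|a|$ fields in any order, and $Z^{\le n}f$ is the vector of all $Z^af$ with $|a|\le n$.
\item $\bar\p=(\bar\p_1,\bar\p_2,\p_y)$, where $\bar\p_i=\p_i+\frac{x_i}{r}\p_t$. Note that $\p_y$ counts as a good derivative. Inequalities involving $\bar\p$ are meant for $x\ne0$.
\item $P_{=0}f=\frac1{2\pi}\int_\T f\,dy$ and $P_{\ne0}f=f-P_{=0}f$.
\item $A\ls B$ means $A\le CB$, where $C$ does not depend on $\ve$, or on the parameters $\ve_1$ and $T$ introduced below.
\end{itemize}

Section 2 contains the basic lemmas and the bounds on the nonlinearity. Section 3 proves the energy estimate. Sections 4 and 5 give the decay of the solution and of its derivatives, and Section 6 concludes.

\section{Preliminaries and bootstrap assumptions}

\subsection{Some basic lemmas}

Let $n\ge2$ and $d_1,\dots,d_n\in\{1,2\}$. An expression with constant coefficients
\[
\cN(f_1,\dots,f_n)=\sum_{|c_1|=d_1,\dots,|c_n|=d_n}N^{c_1\cdots c_n}\p^{c_1}f_1\cdots\p^{c_n}f_n
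\]
is called a \emph{null form} if its symbol $\sum N^{c_1\cdots c_n}\xi^{c_1+\dots+c_n}$ vanishes on $\mathcal C$. The first lemma is classical; compare \cite[Section 6.6]{Hormander}.

\begin{lemma}\label{lem:null}
If $\cN$ is a null form, then
\begin{equation}\label{null:est}
|\cN(f_1,\dots,f_n)|\ls\sum_{i=1}^n|\bar\p\p^{d_i-1}f_i|\prod_{j\ne i}|\p^{d_j}f_j|.
\end{equation}
Moreover, $Z\cN(f_1,\dots,f_n)=\sum_i\cN(f_1,\dots,Zf_i,\dots,f_n)+\cN'(f_1,\dots,f_n)$, where $\cN'$ is a null form with the same $d_i$.
\end{lemma}

\begin{proof}
Let $\xi=(-1,x/r,0)\in\mathcal C$. Then $\p_\alpha f=-\xi_\alpha\p_tf+O(|\bar\p f|)$, and hence $\p^2_{\alpha\beta}f=\xi_\alpha\xi_\beta\p_t^2f+O(|\bar\p\p f|)$. After substitution, the term without a good derivative is a multiple of the symbol, so it vanishes. This proves \eqref{null:est}.

Write $[Z,\p_\alpha]=A_\alpha^\beta\p_\beta$. The symbol of $\cN'$ is the derivative of the symbol of $\cN$ along the field $\xi\mapsto A\xi$. This field is either zero or generates Lorentz transformations of $(\xi_0,\xi_1,\xi_2)$, so it is tangent to $\mathcal C$.
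\end{proof}

The next lemma bounds the good derivatives. Its second part expresses the extra decay of massive fields near the light cone, observed in \cite{Kl93}.

\begin{lemma}\label{lem:good}
For $f\in C^2$,
\begin{gather}
|\bar\p_1f|+|\bar\p_2f|\ls\theta|\p f|+\tau_+^{-1}|Zf|,\label{good:x}\\
\sup_y|\p_yf|\ls\sup_y\big(\theta|\p Z^{\le1}f|+|\Box f|\big).\label{good:y}
\end{gather}
\end{lemma}

\begin{proof}
If $r\le(1+t)/2$, then $\theta\ge1/3$ and \eqref{good:x} is trivial. Otherwise $r\gtrsim\tau_+$, and we use $r\bar\p_i=L_i+(r-t)\p_i$. Next,
\[
\p_y^2f=\Box_{t,x}f-\Box f=\sum_{i=1}^2\Big(\frac{x_i}{r}\bar\p_i\p_tf-\bar\p_i\p_if\Big)-\Box f.
\]
By \eqref{good:x}, $|\p_y^2f|\ls\theta|\p Z^{\le1}f|+|\Box f|$. Since $\p_yf$ has mean zero in $y$, this gives \eqref{good:y}.
\end{proof}

We also need a weighted form of Georgiev's Sobolev inequality \cite{Georgiev}, which does not involve $S$.

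\begin{lemma}\label{lem:Sob}
One has $\tau_+^{1/2}\mu^4|f(t,x,y)|\ls\|\mu^4Z^{\le3}f(t)\|$.
\end{lemma}

\begin{proof}
From $t\p_i=L_i-x_i\p_t$ we get $\tau_+|\p_rf|\ls(1+r)|Zf|$. The weights $\tau_+$ and $\mu$ are nondecreasing in $r$. Integrating $\p_r(f^2)$ from infinity therefore gives
\[
\tau_+\mu^8f^2\ls\int_0^\infty(1+\rho)\sup_{|z|=\rho,\ y\in\T}\big|(\mu^4Z^{\le1}f)(t,z,y)\big|^2d\rho.
\]
For $\rho\ge1$, use $H^2(\mathbb S^1\times\T)\subset L^\infty$ with the fields $\Omega$ and $\p_y$. For $\rho\le1$, use $\mu\le2$ and $H^2(\R^2\times\T)\subset L^\infty$.
\end{proof}

\subsection{Bootstrap assumptions}\label{sec:BA}

By \eqref{sym}, as long as $|\p u|$ is small, \eqref{QWE} is a symmetric hyperbolic system for $(u,\p u)$. The classical local theory \cite{Kato}, \cite[Chapter 2]{Majda} gives, for small $\ve$, a unique solution in the class of Theorem \ref{thm1} on a maximal interval $[0,T_*)$. One has $T_*=\infty$ if $|u|+|\p u|+|\p^2u|$ stays below a small constant on $[0,T_*)$.

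Expressing time derivatives through the equation, we obtain from \eqref{data} that $\|\w{x}^{3+|c|}\p^cu(0)\|\ls\ve$ for $|c|\le29$. As usual, these polynomial weights persist on compact subintervals of $[0,T_*)$. Hence $\w{x}^3Z^{\le28}u$ and $\w{x}^4\p Z^{\le28}u$ are continuous in $t$ with values in $L^2$, and their norms at $t=0$ are $\ls\ve$. This justifies the integrations below.

Fix $T<T_*$ and a small $\ve_1\in(0,1)$. In the rest of this section and in Sections 3--5, we assume that for $0\le t\le T$
\begin{equation}\label{BA}
|Z^{\le13}u|\le\ve_1D\nu^{0.1},\qquad|\p Z^{\le13}u|+\theta^{-1}|\bar\p Z^{\le13}u|\le\ve_1D.
\end{equation}
Higher derivatives will be measured by
\[
G_n(t,x):=\sup_y\big(|\p Z^{\le n}u|+\tau_-^{-1}|Z^{\le n}u|\big).
\]

\subsection{Estimates of the nonlinear terms}

A \emph{monomial} is a null form in the functions $Z^cu^j$, multiplied by some \emph{outer} factors $Z^cu^j$ or $\p Z^cu^j$ (possibly none). The factors of the null form are called \emph{inner}. The factors $Z^cu^j$ and $\p Z^cu^j$ have \emph{order} $|c|$, and $\p^2Z^cu^j$ has order $|c|+1$.

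Each $F^i$ is a sum of monomials of total order at most $1$. By Lemma \ref{lem:null}, a field $Z$ turns a monomial into a sum of monomials with the same numbers of inner and outer factors, and raises the total order by at most $1$. All monomials below have total order at most $27$. Thus all factors except at most one have order $\le13$; we call such factors \emph{low}.

By \eqref{BA}, a low outer factor is at most $\ve_1D\nu^{0.1}\le1$. By \eqref{BA} and \eqref{null:est}, a null form satisfies
\begin{align}
|\cN|&\ls\ve_1^2\theta D^2=\ve_1^2\tau_+^{-2}&&\text{if all its factors are low,}\label{N:low}\\
|\cN|&\ls(\ve_1D)^p\big(|\bar\p w|+\theta|\p w|\big)&&\text{if it has a factor $\p w$ and $p$ other factors, all low.}\label{N:high}
\end{align}
For a factor $\p^2f$, the letter $w$ in \eqref{N:high} stands for the vector $\p f$.

Define the matrices
\[
g^{\alpha\beta}_{ij}=Q_{ijk}^{\alpha\beta\gamma}\p_\gamma u^k+Q_{ijkl}^{\alpha\beta\gamma\delta}\p_\gamma u^k\p_\delta u^l.
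\]
By \eqref{sym}, they are symmetric in $(i,j)$ and in $(\alpha,\beta)$.

\begin{lemma}\label{lem:F}
For $|a|\le n\le26$,
\begin{equation}\label{F:est}
|\Box Z^au-g^{\alpha\beta}\p^2_{\alpha\beta}Z^au|\ls\ve_1\big(D|\bar\p Z^{\le n}u|+\tau_+^{-1}|\p Z^{\le n}u|\big).
\end{equation}
If $|a|<n$, the same bound holds for $|\Box Z^au|$. Moreover,
\begin{equation}\label{good:u}
|\bar\p Z^{\le n}u|\ls\theta G_{n+2}\qquad\text{for }n\le24.
\end{equation}
\end{lemma}

\begin{proof}
The only monomials of $Z^aF$ with a factor of order $|a|+1$ are those making up $g^{\alpha\beta}\p^2_{\alpha\beta}Z^au$. So in both cases we must bound monomials whose factors have order at most $n$. If there is an outer factor $Z^cu$ with $|c|>13$, we use \eqref{N:low} and $|Z^cu|\ls\tau_+|\p Z^{\le n-1}u|$. Otherwise the outer factor, if present, is at most $1$, and we apply \eqref{N:high} to the inner factor of highest order. This proves the first two claims.

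Let $Y_n=\sup_y|\bar\p Z^{\le n}u|$. Lemma \ref{lem:good} and the bound just proved for $\Box Z^au$ give
\[
Y_n\ls\theta G_{n+1}+DY_{n+1}\qquad\text{for }n\le25.
\]
Applying this twice gives $Y_n\ls\theta G_{n+2}+D^2Y_{n+2}$. Since $Y_{n+2}\ls G_{n+2}$ and $D^2\le\theta$, \eqref{good:u} follows.
\end{proof}

As in \cite{HTY1}, we remove the quadratic terms by setting
\begin{equation}\label{V}
V^i:=u^i-\frac12\sum_{|a|+|b|\le1}C^{ab}_{ijk}\p^au^j\p^bu^k.
\end{equation}

\begin{lemma}\label{lem:V}
For $n\le22$,
\begin{align}
|Z^{\le n}(u-V)|&\ls\ve_1D\nu^{0.1}\big(|Z^{\le n}u|+G_n\big),\label{u-V}\\
|\Box Z^{\le n}V|&\ls\ve_1^2\tau_+^{-2}\big(|Z^{\le n}u|+\nu^{0.1}G_{n+4}\big).\label{BoxV}
\end{align}
\end{lemma}

\begin{proof}
The components of $Z^{\le n}(u-V)$ are sums of products $Z^bu\,Z^cu$ and $Z^bu\,\p Z^cu$ with $|b|+|c|\le n$. One of the two factors is low, which gives \eqref{u-V}.

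Let $F^i_3$ be the cubic part of $F^i$. Since $\Box(fg)=f\Box g+g\Box f+2Q_0(f,g)$,
\[
\Box V^i=F^i_3-\frac12\sum_{|a|+|b|\le1}C^{ab}_{ijk}\big(\p^au^j\,\p^bF^k+\p^bu^k\,\p^aF^j\big).
\]
Hence each component of $\Box Z^{\le n}V$ is a sum of monomials with at least three factors, of total order at most $n+2$, whose outer factors have order at most $n$.

If some outer factor is not low, it is at most $|Z^{\le n}u|+G_n$, and \eqref{N:low} gives \eqref{BoxV}. Otherwise let $\p w$ be the inner factor of highest order. By \eqref{good:u}, $|\bar\p w|+\theta|\p w|\ls\theta G_{n+4}$. There are at least two other factors, and at least one of them is inner. By \eqref{N:high}, the monomial is therefore
\[
\ls\ve_1D\cdot\ve_1D\nu^{0.1}\cdot\theta G_{n+4}=\ve_1^2\tau_+^{-2}\nu^{0.1}G_{n+4}.\qedhere
\]
\end{proof}

\section{Energy estimate}

\begin{lemma}\label{lem:energy}
If $\ve_1$ is small, then $\|\mu^4\p Z^{\le26}u(t)\|\ls\ve(1+t)^{0.1}$ for $0\le t\le T$.
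\end{lemma}

\begin{proof}
Let $w=Z^au$ with $|a|\le26$, and let $R=\Box w-g^{\alpha\beta}\p^2_{\alpha\beta}w$. Define
\begin{align*}
J^0&=|\p w|^2-2\p_tw\cdot g^{0\beta}\p_\beta w+\p_\alpha w\cdot g^{\alpha\beta}\p_\beta w,\\
J^j&=-2\p_tw\cdot\p_jw-2\p_tw\cdot g^{j\beta}\p_\beta w,\qquad j=1,2,3.
\end{align*}
Then $J^0=(1+O(\ve_1))|\p w|^2$. Let $\xi=\p(r-t)=(-1,x/r,0)$. Using the symmetry of $g$, we compute
\begin{align}
\p_\alpha J^\alpha&=2\p_tw\cdot R-2\p_tw\cdot(\p_\alpha g^{\alpha\beta})\p_\beta w+\p_\alpha w\cdot(\p_tg^{\alpha\beta})\p_\beta w,\label{divJ}\\
-\xi_\alpha J^\alpha&=|\bar\p w|^2+2\p_tw\cdot\xi_\alpha g^{\alpha\beta}\p_\beta w+\p_\alpha w\cdot g^{\alpha\beta}\p_\beta w.\label{xiJ}
\end{align}
The expressions
\[
(\p_\alpha g^{\alpha\beta})\p_\beta w,\qquad\xi_\alpha g^{\alpha\beta}\p_\beta w,\qquad
\p_\alpha w\cdot(\p_tg^{\alpha\beta})\p_\beta w,\qquad\p_\alpha w\cdot g^{\alpha\beta}\p_\beta w
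\]
are sums of null forms in $u$, $\p_tu$, $w$ and $r-t$, and $\bar\p(r-t)=0$. By \eqref{null:est} and \eqref{BA}, the first two are $\ls\ve_1D(|\bar\p w|+\theta|\p w|)$. The last two satisfy the same bound multiplied by $|\p w|$. Put
\[
B=\frac{|\p Z^{\le26}u|^2}{1+t}+\frac{|\bar\p Z^{\le26}u|^2}{\tau_-}.
\]
Since $D|\p Z^{\le26}u||\bar\p Z^{\le26}u|\le B$ and $\theta D\le(1+t)^{-1}$, these bounds and \eqref{F:est} turn \eqref{divJ} and \eqref{xiJ} into
\begin{equation}\label{J:est}
\p_\alpha J^\alpha=O(\ve_1B),\qquad-\xi_\alpha J^\alpha=|\bar\p w|^2+O(\ve_1B).
\end{equation}

Now take the locally Lipschitz weight $W=(1+t)^{-0.1}\mu^8\nu^{-0.1}$. Let $k=8$ for $r>t$ and $k=0.1$ for $r<t$. Then
\[
\p_\alpha(WJ^\alpha)+W\Big(\frac{0.1}{1+t}J^0-\frac{k}{\tau_-}\xi_\alpha J^\alpha\Big)=W\p_\alpha J^\alpha.
\]
Summing over $|a|\le26$ and using \eqref{J:est}, we find
\[
\sum_{|a|\le26}\p_\alpha(WJ^\alpha)+(0.1-C\ve_1)WB\le0.
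\]
For small $\ve_1$, integration over $[0,t]\times\R^2\times\T$ gives
\[
\|W^{1/2}\p Z^{\le26}u(t)\|\ls\|\w{x}^4\p Z^{\le26}u(0)\|\ls\ve.
\]
Finally, $\nu\le1+t$, so $W\ge(1+t)^{-0.2}\mu^8$.
\end{proof}

\begin{corollary}
For $0\le t\le T$,
\begin{equation}\label{G23}
G_{23}\ls\ve\tau_+^{-0.4}\mu^{-4}.
\end{equation}
\end{corollary}

\begin{proof}
Lemmas \ref{lem:Sob} and \ref{lem:energy} give $|\p Z^{\le23}u|\ls\ve\tau_+^{-0.4}\mu^{-4}$. Integrate this in $r$ from infinity. Since $\tau_+$ increases with $r$ and $\int_r^\infty\mu^{-4}d\rho\ls\tau_-\mu^{-4}$, we obtain $|Z^{\le23}u|\ls\ve\tau_-\tau_+^{-0.4}\mu^{-4}$.
\end{proof}

\section{Pointwise estimates of the solution}

\subsection{A comparison estimate for the linear wave equation on $\R^2$}

\begin{lemma}\label{lem:comp}
Fix $0<\kappa<1$. Suppose that $w\in C^2([0,T]\times\R^2)$ satisfies
\[
|\Box_{t,x}w|\le\tau_+^{-2}\tau_-^{-1}\nu^\kappa,\qquad\text{and}\qquad|w|+|\p_tw|\le\w{x}^{-3}\ \text{ for }t\le1.
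\]
Then $|w|\ls D\nu^\kappa$.
\end{lemma}

\begin{proof}
In the cone $\{t>r\}$ put $s=(t^2-r^2)^{1/2}$. The forward fundamental solution $E$ of $\Box_{t,x}$ equals $(2\pi s)^{-1}$ in this cone and $0$ outside it. In particular $E\ge0$.

\smallskip\noindent\emph{Step 1: a supersolution.} Inside the cone,
\[
\Box_{t,x}(t^{-p}s^q)=p(p+1)t^{-p-2}s^q+q(q+1-2p)t^{-p}s^{q-2}.
\]
It follows that the function
\[
\Phi=t^{-\kappa}s^{2\kappa-1}\Big(\frac{\kappa+2}{\kappa}-\frac st\Big)
\]
satisfies
\begin{equation}\label{Phi}
\Box_{t,x}\Phi=(\kappa+1)(\kappa+2)t^{-\kappa-2}s^{2\kappa-1}\Big(1-\frac st\Big)+2\kappa\,t^{-\kappa-1}s^{2\kappa-2}.
\end{equation}
Extend $\Phi$ and the right side of \eqref{Phi} by zero to $\R^{1+2}$. Then \eqref{Phi} holds in the sense of distributions, by analytic continuation as in \cite{Riesz}. Indeed, both functions are holomorphic in $\operatorname{Re}\kappa>0$ with values in $L^1_{\rm loc}(\R^{1+2})$, and $\Phi\in C^2(\R^{1+2})$ when $\operatorname{Re}\kappa>3$. Since $\Phi$ is supported in the closed cone, $\Phi=E*\Box_{t,x}\Phi$.

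Write $z_+^p$ for $z^p$ if $z>0$, and for $0$ otherwise. In the cone we have $s\le t$ and $s^2\approx t(t-r)$. Hence the right side of \eqref{Phi} is $\gtrsim f:=t^{-2}(t-r)_+^{\kappa-1}$, and almost everywhere
\begin{equation}\label{Ef}
E*f\ls\Phi\ls t^{-1/2}(t-r)_+^{\kappa-1/2}.
\end{equation}

\smallskip\noindent\emph{Step 2: superposition of translates.} Let $t\ge0$. For $c\in[\mu,2\mu]$ we have $0<t+c-r\le2\tau_-$ and $t+c\le2\tau_+$. Therefore
\begin{equation}\label{super}
\int_1^\infty c^{-1-\kappa}f(t+c,x)\,dc\gtrsim\mu^{-\kappa}\tau_+^{-2}\tau_-^{\kappa-1}=\tau_+^{-2}\tau_-^{-1}\nu^\kappa.
\end{equation}
For $t\le1$ the right side is comparable to $\w{x}^{-3}$, and the lemma holds by assumption.

Let $\chi(t)$ be smooth, with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Then $|\Box_{t,x}(\chi w)|$ is bounded by a constant times the left side of \eqref{super}. We use $E\ge0$, \eqref{Ef}, and the fact that $t+c\ge\tau_+/2$ when $c\ge1$ and $t+c>r$. This gives
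\[
|\chi w|\ls\int_1^\infty c^{-1-\kappa}(E*f)(t+c,x)\,dc\ls\tau_+^{-1/2}I,\qquad
I:=\int_1^\infty c^{-1-\kappa}(t-r+c)_+^{\kappa-1/2}dc.
\]
If $t\ge r$, then $\tau_-\le t-r+c\le c\tau_-$, so $I\ls\tau_-^{\kappa-1/2}$. If $t<r$, put $z=t-r+c$. Then $2c\ge\tau_-+z$, so
\[
I\ls\int_0^\infty(\tau_-+z)^{-1-\kappa}z^{\kappa-1/2}dz\ls\tau_-^{-1/2}.
\]
In both cases $I\ls\tau_-^{-1/2}\nu^\kappa$.
\end{proof}

\subsection{From the decay of $G_{n+4}$ to the decay of $Z^{\le n}u$}

\begin{lemma}\label{lem:up}
Let $n\le19$ and $\kappa\in\{0.1,\,0.7\}$, and suppose that
\begin{equation}\label{up:hyp}
\nu^{0.1}G_{n+4}\ls\ve\tau_-^{-1}\nu^\kappa.
\end{equation}
If $\ve_1$ is small, then
\begin{equation}\label{up:con}
|Z^{\le n}u|+|Z^{\le n}V|\ls\ve D\nu^\kappa,\qquad
|\Box Z^{\le n}V|\ls\ve\ve_1^2\,\tau_+^{-2}\tau_-^{-1}\nu^\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the supremum of $|Z^{\le n}u|/(D\nu^\kappa)$ over $[0,T]\times\R^2\times\T$. It is finite by \eqref{G23}. Lemma \ref{lem:V} and \eqref{up:hyp} give
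\begin{equation}\label{up:1}
|Z^{\le n}(u-V)|\ls\ve_1(X+\ve)D\nu^\kappa,\qquad
|\Box Z^{\le n}V|\ls\ve_1^2(X+\ve)\tau_+^{-2}\tau_-^{-1}\nu^\kappa.
\end{equation}
For $t\le1$, \eqref{u-V} and \eqref{G23} give $|Z^{\le n+1}V|\ls\tau_-G_{23}\ls\ve\w{x}^{-3}$. Since $\Box_{t,x}P_{=0}=P_{=0}\Box$, Lemma \ref{lem:comp} yields
\[
|P_{=0}Z^{\le n}V|\ls(\ve+\ve_1^2X)D\nu^\kappa.
\]
By \eqref{good:u} and \eqref{up:hyp},
\[
|P_{\ne0}Z^{\le n}u|\ls\sup_y|\p_yZ^{\le n}u|\ls\theta G_{n+2}\ls\ve\tau_+^{-1}\nu^\kappa\le\ve D\nu^\kappa.
\]
The decomposition $u=P_{=0}V+P_{=0}(u-V)+P_{\ne0}u$ now shows that $X\ls\ve+\ve_1X$. Hence $X\ls\ve$, and \eqref{up:con} follows from \eqref{up:1}.
\end{proof}

\begin{corollary}
For $0\le t\le T$,
\begin{equation}\label{weak}
|Z^{\le19}u|+|Z^{\le19}V|\ls\ve D\nu^{0.7},\qquad|\Box Z^{\le19}V|\ls\ve\tau_+^{-2}\tau_-^{-1}\nu^{0.7}.
\end{equation}
\end{corollary}

\begin{proof}
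By \eqref{G23}, $\nu^{0.1}G_{23}\ls\ve\nu^{-0.3}\mu^{-1}=\ve\tau_-^{-1}\nu^{0.7}$. Apply Lemma \ref{lem:up} with $n=19$ and $\kappa=0.7$.
\end{proof}

\section{Pointwise estimates of the derivatives}

\subsection{Integration along rays for the linear wave equation on $\R^2\times\T$}

\begin{lemma}\label{lem:ray}
Suppose that $w\in C^2([0,T]\times\R^2\times\T)$ satisfies
\[
|Z^{\le2}w|\le D\nu^{0.7},\qquad|\Box w|\le\tau_+^{-2}\tau_-^{-1}\nu^{0.7}.
\]
Then $|\p w|\ls D$.
\end{lemma}

\begin{proof}
If $t-r\le1$, then $\nu\le2$ and there is nothing to prove. In the region $t-r\ge1$, put $s=(t^2-r^2)^{1/2}$ and $S=t\p_t+x\cdot\nabla_x$. Direct computation gives
\begin{equation}\label{S:id}
Ss=s,\qquad S=\frac{s^2}{t}\p_t+\sum_{i=1}^2\frac{x_i}{t}L_i,\qquad
s^2\Box_{t,x}=S^2+S-L_1^2-L_2^2+\Omega^2.
\end{equation}
Hence the functions $U_\pm=Sw+w\pm s\p_yw$ satisfy
\begin{equation}\label{transport}
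(S\mp s\p_y)U_\pm=(S^2+S-s^2\p_y^2)w=s^2\Box w+(L_1^2+L_2^2-\Omega^2)w.
\end{equation}

Fix a point $(t_0,x_0,y_0)$ with $t_0\le T$ and $\sigma_0=t_0-|x_0|>1$. Let $h=\big(\sigma_0/(t_0+|x_0|)\big)^{1/2}\le1$, and consider the two curves
\[
\sigma\longmapsto\Big(\frac{\sigma}{\sigma_0}t_0,\ \frac{\sigma}{\sigma_0}x_0,\ y_0\mp\frac{\sigma-\sigma_0}{h}\Big),\qquad1\le\sigma\le\sigma_0.
\]
They lie in $\{t\le t_0\}$, and along them
\[
t-r=\sigma,\qquad t+r=\frac{\sigma}{h^2},\qquad s=\frac\sigma h,\qquad D\approx\frac h\sigma,\qquad
\sigma\frac{d}{d\sigma}=S\mp s\p_y.
\]
The assumptions become
\[
|Z^{\le2}w|\ls h\sigma^{-0.3},\qquad s^2|\Box w|\ls h^2\sigma^{-0.3}.
\]
By \eqref{transport}, $|dU_\pm/d\sigma|\ls h\sigma^{-1.3}$, which is integrable on $[1,\infty)$.

At $\sigma=1$ we have $s^2/t\le2$, so \eqref{S:id} gives $|Sw|\ls|Zw|\ls h$. Also $\theta\approx h^2$ there, so \eqref{good:y} gives $|\p_yw|\ls h^3$ and $s|\p_yw|\ls h^2$. Thus $|U_\pm|\ls h$ at $\sigma=1$, and therefore also at $\sigma=\sigma_0$.

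Taking the sum and the difference of $U_+$ and $U_-$ at $(t_0,x_0,y_0)$, we obtain
\[
|Sw|+s|\p_yw|\ls h.
\]
In particular $|\p_yw|\ls h^2/\sigma_0\ls D$. Since $s^2/t\ge\sigma_0$, \eqref{S:id} gives $\sigma_0|\p_tw|\ls|Sw|+|Zw|\ls h$, that is, $|\p_tw|\ls D$. Finally, $\p_iw=t^{-1}(L_iw-x_i\p_tw)$ and $t\ge\sigma_0$ give $|\p_iw|\ls D$ for $i=1,2$.
\end{proof}

\subsection{Improvement of the bootstrap assumptions}

\begin{lemma}\label{lem:improve}
If \eqref{BA} holds on $[0,T]$ and $\ve_1$ is small, then on $[0,T]$
\begin{gather}
|Z^{\le13}u|\ls\ve D\nu^{0.1},\qquad|\p Z^{\le13}u|+\theta^{-1}|\bar\p Z^{\le13}u|\ls\ve D,\label{improve}\\
|\Box V|\ls\ve\ve_1^2\,\tau_+^{-2}\tau_-^{-0.9}.\label{source}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{weak}, Lemma \ref{lem:ray} applies to the components of $(C\ve)^{-1}Z^{\le17}V$. Hence $|\p Z^{\le17}V|\ls\ve D$. By \eqref{u-V} and \eqref{weak},
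\[
|Z^{\le18}(u-V)|\ls\ve D^2\nu^{0.8}\le\ve D,\qquad\tau_-^{-1}|Z^{\le17}u|\ls\ve D.
\]
Thus $G_{17}\ls\ve D$. Together with \eqref{good:u}, this proves the second bound in \eqref{improve}. Since $D\le\tau_-^{-1}$, it also gives \eqref{up:hyp} with $n=13$ and $\kappa=0.1$. Lemma \ref{lem:up} then yields the first bound in \eqref{improve}, and \eqref{source}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\begin{proof}
We may assume $\ve>0$. For $t<T_*$ let
\[
M(t)=\sup_{x\ne0,\ y}\Big(\frac{|Z^{\le13}u|}{D\nu^{0.1}}+\frac{|\p Z^{\le13}u|+\theta^{-1}|\bar\p Z^{\le13}u|}{D}\Big).
\]
By Section \ref{sec:BA} and the Sobolev embedding, $M$ is continuous and $M(0)\le C_0\ve$ for some constant $C_0$. By Lemma \ref{lem:improve}, after enlarging $C_0$, the bound $M\le\ve_1$ on $[0,T]$ implies $M\le C_0\ve$ on $[0,T]$ whenever $\ve_1$ is small.

Take $\ve_1=2C_0\ve$ with $\ve\le\ve_0$ and $\ve_0$ small. By continuity, $M\le C_0\ve$ on $[0,T_*)$. The continuation criterion gives $T_*=\infty$. Moreover,
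\[
|u|\ls\ve D\nu^{0.1}\le\ve\tau_+^{-1/2}\tau_-^{-0.4},\qquad|\p u|\ls\ve D,\qquad|\p_yu|\ls\ve\theta D\le\ve\tau_+^{-1},
\]
which is \eqref{thm:decay}.

It remains to prove scattering. By \eqref{V}, \eqref{improve} and \eqref{source},
\[
|\p(u-V)|\ls|Z^{\le2}u|^2\ls\ve^2\tau_+^{-1}\tau_-^{-0.8},\qquad
|\Box V|\ls\ve^3(1+t)^{-1}\tau_+^{-1}\tau_-^{-0.8}.
\]
Since $\|\tau_+^{-1}\tau_-^{-0.8}\|^2\ls(1+t)^{-1}\int_0^\infty\tau_-^{-1.6}dr\ls(1+t)^{-1}$, we obtain
\begin{equation}\label{scat:1}
\|\p(u-V)(t)\|\ls\ve^2(1+t)^{-1/2},\qquad\|\Box V(t)\|\ls\ve^3(1+t)^{-3/2}.
\end{equation}
Let $\mathcal U(t)$ be the unitary group of the free wave equation on $\dot H^1\times L^2$. The integral in
\[
(u^\infty_{(0)},u^\infty_{(1)}):=(V,\p_tV)(0)+\int_0^\infty\mathcal U(-t')\big(0,\Box V(t')\big)\,dt'
\]
converges in $\dot H^1\times L^2$ by \eqref{scat:1}. Let $u^\infty$ be the free solution with these data. Duhamel's formula gives
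\[
\|\p(V-u^\infty)(t)\|\le\int_t^\infty\|\Box V(t')\|\,dt'\ls\ve^3(1+t)^{-1/2}.
\]
Combined with the first bound in \eqref{scat:1}, this proves \eqref{thm:scat}.
\end{proof}

\end{document}
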